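\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\Oc{\mathcal O}
\newcommand\Ii{\mathcal I}
\newcommand\E{\mathcal E}
\newcommand\G{\mathcal G}
\newcommand\N{\mathcal N}
\newcommand\T{\mathcal T}
\newcommand\M{\mathcal M}
\newcommand\CC{\mathbb C}
\newcommand\PR{\mathbb P^r}
\newcommand\Pt{\mathbb P^3}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{coroll}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{flamini}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{example}{Example}

\begin{document}

\title{A short proof of Flamini's theorem on moduli of nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flamini gave conditions under which the moduli map of a {\em Severi variety}
$V_{|D|,\delta}$, on a smooth surface $S\subset\PR$ of general type, has injective
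differential at the regular points. We deduce his theorem from the residue theorem and
the vanishing of $H^1$ of a single line bundle on $S$. The argument also relaxes his
condition $D\sim K_S+6H+L$, with $L$ nef, to $D\sim K_S+5H+L$, and the coefficient $5$
is sharp.
\end{abstract}

\maketitle

\section*{Introduction}

Let $D$ be a divisor on a smooth, complex projective surface $S$. The irreducible curves
in $|D|$ whose singularities are exactly $\delta$ nodes form a locally closed subscheme
$V_{|D|,\delta}$ of $|D|$, the {\em Severi variety}. Taking normalizations gives a morphism
$$\pi_{|D|,\delta}:V_{|D|,\delta}\longrightarrow\M_g,\qquad g=p_a(D)-\delta,$$
and one asks how large its image is.

For plane curves this question was studied by Sernesi in \cite{S}. A surface of general
type has only finitely many automorphisms, so there one hopes that a well-behaved
component of $V_{|D|,\delta}$ has as many moduli as parameters. The main result of
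Flamini's paper \cite{F} confirms this for sufficiently positive $D$ (the terminology is
recalled in Sections \ref{S:1} and \ref{S:2}).

\begin{flamini}[{\cite[Theorem 3.2]{F}}]
Let $H$ be the hyperplane class of a smooth surface $S\subset\PR$ of general type, and
let $|D|$ have smooth, irreducible general member. Let $[X]\in V_{|D|,\delta}$, where
$0\le\delta\le\dim|D|$ and $g\ge2$. If
\begin{itemize}
\item[(i)] global sections generate $\Omega^1_S(K_S)$,
\item[(ii)] $D\sim K_S+6H+L$ with $L$ nef, and
\item[(iii)] $[X]$ is a regular point of $V_{|D|,\delta}$,
\end{itemize}
then the differential of $\pi_{|D|,\delta}$ at $[X]$ is injective. Consequently, under
(i) and (ii), $\pi_{|D|,\delta}$ is finite-to-one on the regular locus, and the number of
moduli of every generically regular component is the expected one.
\end{flamini}

Let $\varphi:C\to X\subset S$ be the normalization. The point is to show that
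$H^0(\varphi^*\T_S)=0$. In \cite{F} one blows up the set $N$ of nodes and applies Serre
duality, which reduces the problem to $H^1(\Ii_{N/S}\otimes\Omega^1_S(K_S+D))=0$. This
in turn rests on a Griffiths-type vanishing theorem for big and nef bundles of rank two,
obtained from the Kawamata--Viehweg theorem on a threefold. It also requires the bigness
of $\Omega^1_S(2H)$, which is proved by mapping that threefold to the Grassmannian of
lines.

Here we show instead that {\em every section of $\varphi^*\T_S$ comes from a vector
field on $S$}. By the residue theorem, the section has the same value on the two branches
of each node, so it lives on $X$. By Kodaira vanishing for $\Oc_S(2H-D)$, it extends to a
section of $\T_{\PR}|_S$. The normal component of the extension vanishes on $X$, and a
determinant shows that it is then zero. No blow-up, projective bundle, Grassmannian or
general vanishing theorem for vector bundles is needed. We also obtain a little more:
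in (ii) one may write $5H$ for $6H$, and (i) is needed only at the nodes
(Theorem \ref{thm:main}).

The reduction to $H^0(\varphi^*\T_S)=0$ is that of \cite{F}. So is the idea of
multiplying sections of $\Omega^1_S(K_S)$ by sections of $\Oc_S(D)$ which separate the
nodes: our Lemma \ref{lem:descent} is a dual form of that step, written with Rosenlicht's
differentials (see \cite[Ch.~IV]{Se}). The main simplification is Lemma \ref{lem:van},
which replaces all the positivity theory of $\Omega^1_S(2H)$. Its ingredients are
classical. In particular, passing from the tangent bundle to the normal bundle is a
familiar device for hypersurfaces (see \cite[\S2]{B}) and for K3 surfaces (see \cite{K}
and \cite[\S2]{FG}). The variation in moduli of {\em smooth} members of a linear system
has recently been studied in \cite{B}, \cite{BP}, \cite{CG} and \cite{FG}. For the nodal
statement above, we know of no earlier proof other than the one in \cite{F}.

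There are four sections. Section \ref{S:1} fixes notation and states the standard facts
we use, and Section \ref{S:2} describes the differential of $\pi_{|D|,\delta}$. The proof
is in Section \ref{S:3}. In Section \ref{S:4} we show that the coefficient $5$ cannot be
lowered.

\section{Notation and Preliminaries}\label{S:1}

The ground field is $\CC$. Throughout, $S\subset\PR$ is a smooth, projective surface of
general type, with hyperplane class $H$, canonical class $K_S$, tangent bundle $\T_S$ and
normal bundle $\N_{S/\PR}$. Thus $K_S$ is big and $r\ge3$. Linear equivalence is written
$\sim$. We use two classical theorems.

\begin{itemize}
\item[(A)] If $A$ is a big and nef divisor on $S$, then $H^1(\Oc_S(-A))=0$
(Kodaira for $A$ ample, Ramanujam \cite{R} in general).
\item[(B)] $H^0(\T_S)=0$, since this is the Lie algebra of the finite group
$\mathrm{Aut}(S)$ (see \cite{M}).
\end{itemize}

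For $[X]\in V_{|D|,\delta}$, let $N$ be the set of nodes of $X$, let
$\varphi:C\to X\subset S$ be the normalization, and put $\tilde N=\varphi^{-1}(N)$.
We always assume that $C$ has genus $g\ge2$. The adjunction isomorphism
\begin{equation}\label{eq:adj}
\varphi^*\Oc_S(K_S+X)\cong\omega_C(\tilde N)
\end{equation}
is given, for a local equation $f(x,y)$ of $X$, by
$(dx\wedge dy)/f\mapsto dx/f_y=-dy/f_x$.

\begin{definition}\label{def:reg}
A point $[X]$ is {\em regular} if $V_{|D|,\delta}$ is smooth at $[X]$, of codimension
$\delta$ in $|D|$. The regular points form an open set, the {\em regular locus}. An
irreducible component which meets this locus is called {\em generically regular}.
\end{definition}

The Zariski tangent space of the Severi variety is
$$T_{[X]}V_{|D|,\delta}=H^0(\Ii_{N/S}(D))/\langle X\rangle$$
(see \cite[\S1]{CS}). At a regular point we therefore have
$h^0(\Ii_{N/S}(D))=h^0(\Oc_S(D))-\delta$, that is,
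\begin{equation}\label{eq:indep}
H^0(\Oc_S(D))\longrightarrow H^0(\Oc_N(D))\quad\text{is surjective.}
\end{equation}

\section{Basic definitions and the differential of the moduli map}\label{S:2}

\begin{definition}[see \cite{F}]
The {\em number of moduli} of an irreducible component $V$ of $V_{|D|,\delta}$ is
$\dim\pi_{|D|,\delta}(V)$. A generically regular component has the {\em expected number
of moduli} if this number is $\dim V$.
\end{definition}

Since $X$ is nodal, $\varphi$ is an immersion. Its normal bundle is defined by
$$0\to\T_C\to\varphi^*\T_S\to\N_\varphi\to0.$$
As $g\ge2$, we get the exact sequence
\begin{equation}\label{eq:KS}
0\to H^0(\varphi^*\T_S)\to H^0(\N_\varphi)
\stackrel{\partial}{\longrightarrow}H^1(\T_C).
\end{equation}
Near $[X]$, the map $\pi_{|D|,\delta}$ lifts to the Kuranishi space of $C$. As usual, the
{\em differential} of $\pi_{|D|,\delta}$ means the differential of this lift. It is the
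restriction of $\partial$ to the subspace
$T_{[X]}V_{|D|,\delta}\subseteq H^0(\N_\varphi)$ (see \cite{Ho}).

\begin{remark}\label{rem:criterion}
By (\ref{eq:KS}), if $H^0(\varphi^*\T_S)=0$ then the differential at $[X]$ is injective.
In that case $[X]$ is isolated in its fibre, because the map from the Kuranishi space to
$\M_g$ is finite-to-one. If this happens at all regular points, then the restriction of
$\pi_{|D|,\delta}$ to the regular locus has finite fibres. Hence $\pi_{|D|,\delta}$ is
generically finite on every generically regular component $V$, and $V$ has the expected
number of moduli.

In \cite{F} this consequence is worded as finiteness of the fibres on the generically
regular components. It is derived there from injectivity at the regular points, and we
understand it in the sense just explained. Neither argument concerns the non-regular
points.
\end{remark}

\section{The main result}\label{S:3}

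We first bring sections down from $C$ to $X$.

\begin{lemma}\label{lem:descent}
Let $[X]\in V_{|D|,\delta}$ be a regular point, and suppose that global sections generate
$\Omega^1_S(K_S)$ at each node of $X$. Then $H^0(C,\varphi^*\T_S)=H^0(X,\T_S|_X)$.
\end{lemma}

\begin{proof}
Let $v\in H^0(\varphi^*\T_S)$, and let $p$ be a node, with preimages $p',p''\in C$. We
must show that the vectors $v(p'),v(p'')\in T_pS$ are equal.

By (\ref{eq:indep}), there is $\sigma\in H^0(\Oc_S(X))$ which is non-zero at $p$ and
vanishes at the other nodes. Let $\eta\in H^0(\Omega^1_S(K_S))$. Contracting $\sigma\eta$
with $v$ gives a section of $\varphi^*\Oc_S(K_S+X)$. By (\ref{eq:adj}) and the choice of
$\sigma$, this is a meromorphic $1$-form on $C$, holomorphic away from $p'$ and $p''$.

Take analytic coordinates at $p$ in which $X=\{xy=0\}$, with $p'$ on the branch $y=0$,
and write
$$\sigma\eta=\alpha\otimes\frac{dx\wedge dy}{xy},$$
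where $\alpha$ is a local holomorphic $1$-form on $S$. Our form equals $\alpha(v)\,dx/x$
near $p'$ and $-\alpha(v)\,dy/y$ near $p''$. The residue theorem gives
$$\alpha_p\bigl(v(p')-v(p'')\bigr)=0.$$
As $\eta$ varies, $\alpha_p$ runs through the whole cotangent space of $S$ at $p$. Hence
$v(p')=v(p'')$.
\end{proof}

The next lemma allows us to extend sections from $X$ to $S$.

\begin{lemma}\label{lem:van}
If $D\sim K_S+5H+L$ with $L$ nef, then $H^1(\T_S(-D))=0$.
\end{lemma}

\begin{proof}
The normal sequence of $S$ in $\PR$ gives the exact sequence
$$H^0(\N_{S/\PR}(-D))\to H^1(\T_S(-D))\to H^1(\T_{\PR}|_S(-D)).$$
We show that both ends vanish.

\smallskip\noindent
(a) The bundle $\E=\N_{S/\PR}(-H)$ has rank $r-2$. It is a quotient of
$\T_{\PR}(-1)|_S$, so it is globally generated by the Euler sequence. Its determinant has
class
$$(r+1)H+K_S-(r-2)H=K_S+3H.$$
Suppose that a section $s$ of $\N_{S/\PR}(-D)=\E(H-D)$ is non-zero at a point $q$.
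Trivialize $\Oc_S(H-D)$ near $q$, and choose $e_1,\dots,e_{r-3}\in H^0(\E)$ whose values
at $q$ complete $s(q)$ to a basis of the fibre. Then
$s\wedge e_1\wedge\dots\wedge e_{r-3}$ is a non-zero section of
$$(\det\E)(H-D)\cong\Oc_S(-H-L).$$
This is impossible, as $H\cdot(H+L)>0$.

\smallskip\noindent
(b) The divisors $D-2H$ and $D-3H$ are big, each being $K_S$ plus a nef divisor. Moreover
$D-2H\sim(K_S+3H)+L$ is nef, because $\det\E$ is globally generated. Therefore, using (A),
\begin{equation}\label{eq:two}
H^0(\Oc_S(3H-D))=0\qquad\text{and}\qquad H^1(\Oc_S(2H-D))=0.
\end{equation}
Put $W=\CC^{r+1}$. The homogeneous coordinates form a nowhere vanishing section of
$W\otimes\Oc_S(H)$, and wedging with it gives the exact Koszul complex
$$0\to\Oc_S\to W\otimes\Oc_S(H)\to\Lambda^2W\otimes\Oc_S(2H)
\to\Lambda^3W\otimes\Oc_S(3H).$$
By the Euler sequence, the cokernel of $\Oc_S\to W\otimes\Oc_S(H)$ is $\T_{\PR}|_S$.
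Twisting by $-D$, we obtain
$$0\to\T_{\PR}|_S(-D)\to\Lambda^2W\otimes\Oc_S(2H-D)\to\G\to0,$$
where $\G$ is a subsheaf of $\Lambda^3W\otimes\Oc_S(3H-D)$. By (\ref{eq:two}),
$H^0(\G)=0$ and the middle term has no $H^1$. Hence $H^1(\T_{\PR}|_S(-D))=0$.
\end{proof}

The theorem now follows at once.

\begin{theorem}\label{thm:main}
Let $S\subset\PR$ be a smooth surface of general type, and let $[X]\in V_{|D|,\delta}$,
with $\delta\ge0$ and $g\ge2$. Suppose that
\begin{itemize}
\item[(i)] global sections generate $\Omega^1_S(K_S)$ at each node of $X$;
\item[(ii)] $D\sim K_S+5H+L$ with $L$ nef;
\item[(iii)] $[X]$ is a regular point of $V_{|D|,\delta}$.
\end{itemize}
Then $H^0(\varphi^*\T_S)=0$, and the differential of $\pi_{|D|,\delta}$ at $[X]$ is
injective. Consequently, if $\Omega^1_S(K_S)$ is globally generated and (ii) holds, then
$\pi_{|D|,\delta}$ has finite fibres on the regular locus, and every generically regular
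component has the expected number of moduli.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:descent}, $H^0(\varphi^*\T_S)$ is the middle term of the exact sequence
$$H^0(\T_S)\to H^0(\T_S|_X)\to H^1(\T_S(-D)).$$
The first term vanishes by (B), and the last one by Lemma \ref{lem:van}. The remaining
assertions follow from Remark \ref{rem:criterion}.
\end{proof}

\begin{remark}
Flamini's theorem follows on replacing $L$ by the nef divisor $H+L$. In that case $D-2H$
is ample, so Kodaira's original theorem is the only instance of (A) that is used.
\end{remark}

We also recover the companion result for smooth curves, \cite[Theorem 3.3]{F}, again with
$5H$ in place of $6H$.

\begin{theorem}\label{thm:smooth}
Let $S\subset\PR$ be a smooth surface of general type, and let $D\sim K_S+5H+L$ with $L$
nef. Then $H^1(\Omega^1_S(K_S+D))=0$. Moreover, $\pi_{|D|,0}$ has finite fibres, and its
differential is injective at every point of $V_{|D|,0}$.
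\end{theorem}

\begin{proof}
The vanishing is Serre dual to Lemma \ref{lem:van}. For $\delta=0$, conditions (i) and
(iii) of Theorem \ref{thm:main} hold at every point, so Remark \ref{rem:criterion}
applies to all of $V_{|D|,0}$.
\end{proof}

\begin{coroll}\label{cor:sub}
Suppose that $K_S\sim aH$ for an integer $a\ge2$, and let $m\ge a+5$. Then the
differential of $\pi_{|mH|,\delta}$ is injective at all regular points, and every
generically regular component of $V_{|mH|,\delta}$ has the expected number of moduli.
This applies to smooth surfaces of degree $d\ge6$ in $\Pt$, for $m\ge d+1$. If
$\delta=0$, one may also take $a=1$, and so $d=5$.
\end{coroll}

\begin{proof}
The sections $x_i\,dx_j-x_j\,dx_i$ generate $\Omega^1_S(2H)$, so $\Omega^1_S(aH)$ is
globally generated for $a\ge2$. Now apply Theorems \ref{thm:main} and \ref{thm:smooth}.
\end{proof}

\section{An example and final remarks}\label{S:4}

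Theorem \ref{thm:main} becomes false if $5H$ is replaced by $4H$. The example below is an
instance of the Jacobian ring computation in \cite[\S2]{B}; the same phenomenon on quartic
surfaces appears in \cite{FG}.

\begin{example}
Let $S=\{F=0\}\subset\Pt$ be smooth of degree $d\ge5$, and let $D=dH\sim K_S+4H$. Consider
the vector field $\xi=\sum_i\ell_i\,\partial/\partial x_i$ on $\Pt$, where the $\ell_i$
are general linear forms. The forms $x_j\,\partial F/\partial x_i$ have no common zero, so
by Bertini's theorem
$$X=S\cap\{\xi(F)=0\}\in|D|$$
is smooth. It is connected, being ample. Along $X$ the field $\xi$ is tangent to $S$, and
it is not identically zero there, since it has only four zeros in $\Pt$. Thus
$H^0(\T_S|_X)\ne0$. As $H^1(\Oc_S)=0$, the tangent space to $|D|$ at $[X]$ is all of
$H^0(\N_{X/S})$. By (\ref{eq:KS}), the differential of $\pi_{|D|,0}$ at $[X]$ is not
injective.
\end{example}

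\begin{remark}
Sections 4--6 of \cite{F} treat smaller divisors by a different method. Their results
enter the summary proposition in the introduction of \cite{F}, but they play no role in
its main theorem, and we neither use nor reprove them. Some of them need further
hypotheses. The example above contradicts the injectivity assertion of
\cite[Theorem 5.4 and Corollary 5.2]{F} for $D=dH$ and $\delta=0$. For $D=H$, the
well-known pencil $x_0=tx_1$ on a Fermat surface (see \cite[\S7]{B}) has isomorphic smooth
members, so $\pi_{|H|,0}$ can have a fibre of positive dimension.
\end{remark}

\end{document}
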